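\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Poi}{\mathcal P_+^\uparrow}
\newcommand{\sD}{{\sf D}}
\newcommand{\sF}{{\sf F}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sJ}{{\sf J}}
\newcommand{\sL}{{\sf L}}
\newcommand{\sN}{{\sf N}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A nuclear AQFT with the time-slice property and no particles}
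\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Haag--Kastler net on four-dimensional Minkowski space that has a mass gap and satisfies the time-slice axiom, energy nuclearity and the split property, but describes no particles. Its mass spectrum above the vacuum is absolutely continuous, and all asymptotic detector counts in the vacuum sector vanish. This disproves the expectation, formulated by Buchholz, that primitive causality and the split property imply a non-trivial particle content. For additive second quantization nets we show that the local form of primitive causality, together with the split property, does force sharp masses.
\end{abstract}
\tableofcontents

\section{Introduction}

Quantum field theory is formulated in terms of local observables, while its predictions are tested on particles. In Algebraic Quantum Field Theory (AQFT) the particles are not part of the input. They have to be recovered from the net $\cO\mapsto\cA(\cO)$, either as eigenvectors of the mass operator or from the response of detectors at large times \cite{AH67,BPS91}. The second method is designed to see also infraparticles and pairs of charged particles.

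The Haag--Kastler axioms do not guarantee that either method finds anything, as generalized free fields with continuous mass spectrum show. Two kinds of postulates were introduced to exclude such models. The first is primitive causality, or the time-slice axiom, of Haag and Schroer \cite{HS62}, which expresses the existence of a dynamical law. The second restricts the number of local degrees of freedom. It goes back to the compactness criterion of Haag and Swieca \cite{HS65}, and was sharpened to the nuclearity condition, which implies the split property \cite{BW86,BDF87}.

Some generalized free fields without particles satisfy the time-slice axiom \cite{HS65,Ga75}, and the compactness criterion also holds in models without particles (cf.\ \cite[\S1.3]{Dy08}). For a single scalar generalized free field with a mass gap, however, the two kinds of postulates cannot be evaded simultaneously. The time-slice axiom is then equivalent to Haag duality \cite{Ga75}, and the split property of the dual net forces a discrete mass spectrum \cite{DL84}.

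It has long been expected that the two postulates together produce particles. Buchholz gave a heuristic argument in \cite{Bu87} (see the account in \cite[\S1.3]{Dy08}). The first open problem in \cite[Sect.~3]{Bu94} asks when the asymptotic detector counts are non-zero, and it names primitive causality and the split property as the likely key conditions. The rigorous results use other hypotheses. Dybalski obtains non-zero counts from a stress-energy tensor and a regularity condition \cite{Dy08}, and the completeness criterion of Dybalski and G\'erard starts from an isolated mass shell \cite{DG14}.

Our construction is related to the geometry of standard subspaces. The Brunetti--Guido--Longo (BGL) construction \cite{BGL02}, as generalized in \cite{MN21}, attaches standard subspaces to the Euler elements of a graded Lie group. Morinelli and Neeb \cite{MN22} observed that one can take such a subspace for a non-symmetric Euler element of a large group and transport it with the spacetime symmetries only. They used this to violate modular covariance. The subspaces with which we control phase space can be written in this form.

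In this paper we show that the above expectation is false. We construct an additive Poincar\'e covariant net, generated by tempered tensor fields, with a mass gap and the Bisognano--Wichmann property. It satisfies the time-slice axiom, nuclearity and the split property (Theorem~\ref{thm:net}). Its vacuum sector contains no particles in either of the two senses (Theorem~\ref{thm:nopart}).

The large group is the Poincar\'e group extended by the dilations, whose generator is a non-symmetric Euler element. Its BGL subspaces belong to light cones, and they are preserved by real functions of the velocity $u=p/m$. The wedge subspaces are preserved by real functions of the mass $m$. An even monomial in $u$ is also a function of $m$ times a differential operator, so it respects both kinds of localization. We adjoin all these monomials to a generalized free field. The wedges then give locality and the light cones give nuclearity. In a time slice the differential operators can be removed, and this gives the time-slice axiom.

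We also locate the limit of such examples. For additive second quantization nets, of any spin and multiplicity, the \emph{local} form of primitive causality and the split property do force a pure point one-particle mass spectrum (Theorem~\ref{thm:lpc}).

Section~\ref{sec:2} fixes the setting and describes the light cone subspaces. Subsection~\ref{sec:princ} derives a general nuclearity criterion from them. The example is constructed in Subsection~\ref{sec:ex}, and its particle content is determined in Subsection~\ref{sec:det}. Section~\ref{sec:4} treats local primitive causality, and Section~\ref{sec:5} discusses what remains open.

\section{Preliminaries}\label{sec:2}

Here we recall second quantization, the properties of nets that we study, and the BGL construction. We write $p\cdot x=p^0x^0-\mathbf p\bx$ for the Minkowski product on $\R^{1+3}$, $|x|$ for the Euclidean norm, $V_\pm$ for the open light cones, and $\hat f(p)=\int e^{ip\cdot x}f(x)\,dx$. With $e_0=(1,\mathbf 0)$, the centered double cones are
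\[ \cO_R=\{x:|x^0|+|\bx|<R\}=(V_+-Re_0)\cap(V_-+Re_0).\]

\subsection{Real subspaces and second quantization}

Let $\sH$ be a closed real subspace of a complex Hilbert space $\cK$, and let $\sH'$ be its complement with respect to $\Im\langle\cdot,\cdot\rangle$. Then $\sH''=\sH$ and
\begin{equation}\label{eq:dist}
\operatorname{dist}(\psi,\sH')=\sup\{|\Im\langle\psi,\xi\rangle|:\xi\in\sH,\ \|\xi\|\le1\}.
\end{equation}
One calls $\sH$ \emph{cyclic} if $\sH+i\sH$ is dense, and \emph{standard} if $\sH$ and $\sH'$ are cyclic. A standard subspace is the fixed point space of $J\Delta^{1/2}$, where $J$ and $\Delta$ are its modular conjugation and modular operator \cite{Lo08}.

On the symmetric Fock space $\cH=\Gamma(\cK)$ with vacuum $\Omega$, the Weyl operators satisfy
\[ w(\xi)w(\eta)=e^{-i\Im\langle\xi,\eta\rangle}w(\xi+\eta),\qquad \langle\Omega,w(\xi)\Omega\rangle=e^{-\|\xi\|^2/2}.\]
In particular $\|w(\xi)\Omega-\Omega\|\le\|\xi\|$. The map $\sH\mapsto\cR(\sH):=w(\sH)''$ preserves and reflects inclusions. It turns closed real spans into generated von Neumann algebras, and $\cR(\sH')=\cR(\sH)'$. If $\sH$ is cyclic, then $\Omega$ is cyclic for $\cR(\sH)$. If $\sH$ is standard, the modular group of $(\cR(\sH),\Omega)$ is $\Gamma(\Delta^{it})$ \cite{Ar63,EO73}.

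\begin{theorem}[{\cite[Thm.~2.1]{BW86}, \cite[Thm.~2.1]{BJ87}}]\label{thm:BW}
Let $C$ be a conjugation on $\cK$, let $\cK_\pm$ be closed $C$-invariant complex subspaces with projections $\Pi_\pm$, and let $\sH=(1+C)\cK_++(1-C)\cK_-$. Let $\omega\ge0$ be selfadjoint and commute with $C$. Suppose that $T_\pm=e^{-\beta\omega}\Pi_\pm$ are of trace class with $\|T_\pm\|<1$. Then $A\mapsto\Gamma(e^{-\beta\omega})A\Omega$ is a nuclear map on $\cR(\sH)$, of nuclear norm at most
\[ \det(1-|T_+|)^{-2}\det(1-|T_-|)^{-2}.\]
\end{theorem}

\subsection{Nets and their particle content}

\begin{definition}
Let $X\mapsto\cA(X)$ assign von Neumann algebras on $\cH$ to the open subsets of $\R^{1+3}$, and let $\mathbf U$ be a continuous unitary representation of the Poincar\'e group $\Poi$ on $\cH$, with Hamiltonian $P^0$. The basic axioms are:
\begin{itemize}
\item[(HK1)] {\bf Isotony:} $\cA(X)\subseteq\cA(Y)$ for $X\subseteq Y$.
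\item[(HK2)] {\bf Covariance:} $\mathbf U(g)\cA(X)\mathbf U(g)^*=\cA(gX)$.
\item[(HK3)] {\bf Spectral condition:} The translations have spectrum in $\overline{V_+}$. Their fixed vectors are the multiples of a $\mathbf U$-invariant unit vector $\Omega$.
\item[(HK4)] {\bf Locality:} Algebras of spacelike separated sets commute.
\item[(HK5)] {\bf Reeh--Schlieder property:} $\Omega$ is cyclic for $\cA(X)$ if $X\neq\emptyset$.
\item[(HK6)] {\bf Additivity:} $\cA(\bigcup_iX_i)=\bigvee_i\cA(X_i)$.
\end{itemize}
We also consider the following properties.
\begin{itemize}
\item[(BW)] {\bf Bisognano--Wichmann property and wedge duality:} For every wedge $W$, with boosts $\Lambda_W$ and causal complement $W'$, we have $\Delta_{\cA(W),\Omega}^{-it/2\pi}=\mathbf U(\Lambda_W(t))$ and $\cA(W')=\cA(W)'$.
\item[(TS)] {\bf Time-slice axiom (primitive causality):} $\cA(\{x:|x^0|<\varepsilon\})=\mathcal B(\cH)$ for all $\varepsilon>0$.
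\item[(NC)] {\bf Nuclearity:} For bounded $X$ there are $c,n>0$ such that, for all $\beta>0$, the map $\cA(X)\ni A\mapsto e^{-\beta P^0}A\Omega$ has nuclear norm at most $\exp(c\beta^{-n})$.
\item[(SP)] {\bf Split property:} For bounded $X,Y$ with $\overline X\subset Y$ there is a type I factor between $\cA(X)$ and $\cA(Y)$.
\end{itemize}
\end{definition}

Under the basic axioms, (NC) implies (SP) \cite{BDF87}.

For a bounded operator $B$ put $B(x)=\mathbf U(x)B\mathbf U(x)^*$. It is \emph{almost local} if there are $B_r\in\cA(\cO_r)$ with $\|B-B_r\|=O(r^{-k})$ for every $k$. We call it \emph{localizing} if, in addition, its energy-momentum transfer (the support of the Fourier transform of $x\mapsto B(x)$) is compact and disjoint from $\overline{V_+}$. Then $B\Omega=0$, and $B^*B$ describes a detector. Its total count at time $t$ in the vector $\Psi$ is
\[ I_t(B,\Psi):=\int_{\R^3}\|B(t,\bx)\Psi\|^2\,d\bx .\]

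\begin{lemma}[{\cite{Bu90}, \cite[Lemma~3.1]{Bu94}}]\label{lem:Bu}
For every localizing $B$ and every $\lambda>0$ there is a constant $c$ such that $I_t(B,\Psi)\le c\|\Psi\|^2$ for all $t$ and all $\Psi$ in the spectral subspace $P^0\le\lambda$.
\end{lemma}

The particle weights of \cite{BPS91,Bu94} are obtained from limit points of these counts, or of their time averages, as $t\to\pm\infty$. There one also admits sums $\sum_iA_iB_i$, with $A_i$ quasilocal and $B_i$ localizing. Their counts are dominated by those of the $B_i$. Hence all particle weights arising from vectors of bounded energy vanish unless the following holds.
\begin{itemize}
\item[(PC)] {\bf Non-trivial particle content:} There are a localizing $B$ and a vector $\Psi$ of bounded energy with $\limsup_{|t|\to\infty}I_t(B,\Psi)>0$.
\end{itemize}
The question is whether (TS) and (SP), or (TS) and (NC), imply (PC).

\subsection{A non-symmetric Euler element}

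Let $G$ be a $\mathbb Z_2$-graded Lie group with Lie algebra $\mathfrak g$. An element $h\in\mathfrak g$ is an \emph{Euler element} if $\operatorname{ad}h\ne0$ is diagonalizable with eigenvalues in $\{-1,0,1\}$. It is \emph{symmetric} if an inner automorphism maps it to $-h$. An \emph{Euler couple} $(h,\sigma)$ consists of an Euler element and an odd involution with $\operatorname{Ad}\sigma=e^{\pi i\operatorname{ad}h}$. For an (anti-)unitary representation $\widehat U$ of $G$, the BGL subspace $\sN(h,\sigma)$ is the standard subspace with
\[ J=\widehat U(\sigma),\qquad \Delta^{-it/2\pi}=\widehat U(\exp th).\]
It is invariant under the stabilizer of the couple, and $\sN(-h,\sigma)=\sN(h,\sigma)'$ \cite{MN21}.

The principle of \cite[\S3.1]{MN22} is the following. Suppose that an even subgroup $G_1\subseteq G$ acts on spacetime and that the stabilizer in $G_1$ of a region $X$ fixes $(h,\sigma)$. Then $gX\mapsto\widehat U(g)\sN(h,\sigma)$, $g\in G_1$, is a well-defined covariant net, even if $h$ is not in the Lie algebra of $G_1$.

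It applies to
\[ G=\R^{1+3}\rtimes(\R_+^\times\times\mathrm{SO}_{1,3}(\R))\supset G_1=\Poi,\]
graded by time orientation. Let $h_0$ be the generator of the dilations and $\sigma_0=-\mathbf 1$. Since $\operatorname{ad}h_0$ is $1$ on the translations and $0$ on the linear part, $(h_0,\sigma_0)$ is an Euler couple. The element $h_0$ is not symmetric, because $\operatorname{tr}(\operatorname{ad}h_0)\ne0$. The stabilizer of $V_\pm$ in $\Poi$ is the Lorentz group, which fixes $(\pm h_0,\sigma_0)$. So we obtain Poincar\'e covariant nets on light cones,
\[ \sN(V_\pm+a):=\widehat U(a)\sN(\pm h_0,\sigma_0).\]
The link between dilations and the modular theory of light cones is due to Buchholz \cite{Bu78}.

To choose $\widehat U$, we write $p\in V_+$ as $p=mu$, with $m>0$ and $u$ in the hyperboloid $\HH=\{u\in V_+:u\cdot u=1\}$, which carries the invariant measure $du=d\bu/u^0$. On
\[ \widehat\cK=L^2(\R_+\times\HH,\,m\,dm\,du)=L^2(V_+,\,d^4p/(p\cdot p))\]
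we put, for orthochronous $\Lambda$,
\[ (\widehat U(a,\lambda\Lambda)\xi)(m,u)=e^{imu\cdot a}\,\lambda\,\xi(\lambda m,\Lambda^{-1}u),\qquad \widehat U(\sigma_0)\xi=-\overline\xi .\]

For an open interval $I\subseteq\R$, let $\sJ(I)\subseteq L^2(\R_+,m\,dm)$ be the closure of the set of functions $\hat k(m)=\int e^{ims}k(s)\,ds$ with $k\in C_c^\infty(I,\R)$. This is the one-particle net of the $\mathrm U(1)$-current. It is known that $\sJ(\R_+)$ is standard, with modular conjugation $\xi\mapsto-\overline\xi$ and $(\Delta^{-it/2\pi}\xi)(m)=e^t\xi(e^tm)$. Moreover $\sJ(\R_+)'=\sJ(\R_-)$, and $\sJ((a,\infty))\cap\sJ((-\infty,b))=\sJ((a,b))$ for $a<b$ \cite{GLW98,Lo08}.

\begin{lemma}\label{lem:cones}
The subspace $\sN(\cO_R):=\sN(V_+-Re_0)\cap\sN(V_-+Re_0)$ consists of those $\xi\in\widehat\cK$ with $\xi(\cdot,u)\in\sJ((-Ru^0,Ru^0))$ for almost every $u$.
\end{lemma}

\begin{proof}
The dilations and $\widehat U(\sigma_0)$ act for each $u$ separately, as the modular objects of $\sJ(\R_+)$. Hence $\sN(V_\pm)=L^2(\HH;\sJ(\R_\pm))$. In the fiber over $u$, the translation by $a$ shifts the variable $s$ by $u\cdot a$. So $\xi\in\sN(V_\pm+a)$ if and only if $\xi(\cdot,u)\in\sJ(u\cdot a+\R_\pm)$ almost everywhere. Now intersect in each fiber.
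\end{proof}

\section{A net without particles}\label{sec:3}

We first show that localization in light cones and localization at each fixed mass together imply nuclearity. Then we exhibit a net that is localized in both senses and still large enough for the time-slice axiom.

\subsection{A general construction principle}\label{sec:princ}

Let $E$ be the projection of $\widehat\cK$ onto
\[ \cK:=L^2([1,\infty)\times\HH,\,m\,dm\,du).\]
It commutes with $\widehat U(\Poi)$, though not with the dilations. We write $U$ for the resulting representation of $\Poi$ on $\cK$. Its energy operator is $\omega=mu^0\ge1$. From now on, $\hat f$ denotes the vector $(m,u)\mapsto\hat f(mu)$ of $\cK$. We consider two families of closed real subspaces of $\cK$:
\begin{align*}
\sL(\cO_R)&:=\overline{E\,\sN(\cO_R)},\\
\sF(X)&:=\overline{\operatorname{span}}_\R\{\chi(m)\hat f: f\in C_c^\infty(X,\R),\ \chi\text{ real, bounded and Borel}\}.
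\end{align*}
The second is the direct integral of the free one-particle nets of masses $m\ge1$. We record its well-known properties.

\begin{lemma}\label{lem:F}
\begin{itemize}
\item[\rm(a)] $\sF(X)\subseteq\sF(Y)'$ if $X$ and $Y$ are spacelike separated.
\item[\rm(b)] For a wedge $W$, the space $\sF(W)$ is the closure of $\{\hat f:f\in C_c^\infty(W,\R)\}$. It is standard, with $\Delta^{-it/2\pi}=U(\Lambda_W(t))$, and $\sF(W')=\sF(W)'$.
\item[\rm(c)] Let $S$ be an open subset of a smooth spacelike Cauchy surface and $D(S)$ its domain of dependence. If $X\supset S$ is open, then $\sF(D(S))\subseteq\sF(X)$. Moreover $\sF(\R^{1+3})=\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is locality of the free field, integrated over $m$.

(b) The closure $\sF_0(W)$ in question has the stated modular group and satisfies duality, by the Bisognano--Wichmann theorem \cite{BW75} for a generalized free field. By (a),
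\[ \sF_0(W)\subseteq\sF(W)\subseteq\sF_0(W')'=\sF_0(W).\]

(c) Let $\psi\in\sF(X)'$. Since $\chi$ is arbitrary and $C_c^\infty(X)$ is separable, for almost every $m$ the distribution $f\mapsto\Im\int\overline{\psi(m,u)}\hat f(mu)\,du$ vanishes on $X$. It solves the Klein--Gordon equation, so it vanishes on $D(S)$. Thus $\psi\in\sF(D(S))'$. Finally, every function in $C_c^\infty(V_+)$ is the restriction of the Fourier transform of a real Schwartz function, which gives $\sF(\R^{1+3})=\cK$.
\end{proof}

The next lemma says that $E$ loses no information on vectors localized between two light cones. It is a standard form of the uncertainty principle. We include a proof because the size of the constant matters.

\begin{lemma}\label{lem:gap}
There is $c_0>0$ such that, for all $\tau\ge1$ and $k\in C_c^\infty((-\tau,\tau),\R)$,
\[ \|k\|_{L^1}\le e^{c_0\tau}\Big(\int_1^\infty|\hat k(m)|^2\,m\,dm\Big)^{1/2}.\]
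\end{lemma}

\begin{proof}
Write $\|\cdot\|_I$ for the norm of $L^2(I,dm)$. The normalized Legendre polynomial of degree $j$ for $[1,2]$ is bounded on $[0,1]$ by $\sqrt{2j+1}\,6^j$. Hence $\|T\|_{[0,1]}\le12^\ell\|T\|_{[1,2]}$ for every polynomial $T$ of degree $<\ell$.

Let $T$ be the Taylor polynomial of $\hat k$ at $0$ of degree $<\ell$. On $[0,2]$ we have $|\hat k-T|\le\delta:=\|k\|_{L^1}(2\tau)^\ell/\ell!$, so that
\[ \|\hat k\|_{[0,1]}\le\delta+12^\ell\big(\delta+\|\hat k\|_{[1,\infty)}\big).\]
As $k$ is real, $\|\hat k\|_{\R_+}^2=\pi\|k\|_{L^2}^2$. Therefore
\[ \|k\|_{L^1}\le\sqrt\tau\,\|\hat k\|_{\R_+}\le2\sqrt\tau\,12^\ell\big(\delta+\|\hat k\|_{[1,\infty)}\big).\]
For $\ell=\lceil48e\tau\rceil$, the bound $\ell!\ge(\ell/e)^\ell$ gives
\[ 2\sqrt\tau\,12^\ell\delta\le2\sqrt\tau\,2^{-\ell}\|k\|_{L^1}\le\tfrac12\|k\|_{L^1}.\]
Thus $\|k\|_{L^1}\le4\sqrt\tau\,12^\ell\|\hat k\|_{[1,\infty)}$, which implies the assertion.
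\end{proof}

Fix $R\ge1$ and put
\[ \sD:=\sL(\cO_R)\cap\sF(\cO_R).\]
In the rest of this subsection, $c_R$ denotes constants depending only on $R$. For integers $n\ge2$ let $\Sigma_n=[1,n]\times\{u\in\HH:|\bu|\le n\}$. Outside $\Sigma_n$ we have $\omega>n$.

\begin{lemma}\label{lem:approx}
Let $\kappa=\lceil2e^2R\rceil$. For each $n\ge2$ there is an orthogonal projection $Q_n$ onto a subspace of $L^2(\Sigma_n)\subset\cK$, of dimension at most $d_n:=2\kappa^4n^8$, such that
\[ \|1_{\Sigma_n}\xi-Q_n\xi\|\le c_R\,e^{-n}\|\xi\|\qquad\text{for all }\xi\in\sD.\]
\end{lemma}

\begin{proof}
Put $\ell=\kappa n^2$ and $Z=2Rn^2$, so that $Z^\ell/\ell!\le e^{-\ell}$. The space $L^2(\Sigma_n)$ is the tensor product of a mass factor and a velocity factor. In the first, let $Q'$ project onto the polynomials in $m$ of degree $<\ell$. In the second, let $Q''$ project onto the functions $T_1(\bu)+u^0T_2(\bu)$, with polynomials $T_i$ of degree $<\ell$. Then $Q_n=Q'Q''$ has rank at most $2\ell^4=d_n$. Since $1-Q'Q''=(1-Q')+Q'(1-Q'')$, it suffices to treat the two factors separately.

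\emph{The mass variable.} On $\Sigma_n$ we have $Ru^0\le\tau:=2Rn$. For $k\in C_c^\infty((-\tau,\tau),\R)$, the function $\hat k$ differs on $[1,n]$ from its Taylor polynomial of degree $<\ell$ by at most $\|k\|_{L^1}Z^\ell/\ell!$. By Lemma~\ref{lem:gap},
\[ \|(1-Q')\hat k\|_{L^2([1,n],\,m\,dm)}\le n\,e^{2c_0Rn-\ell}\,\|\hat k\|_{L^2([1,\infty),\,m\,dm)}.\]
This extends by continuity to $\sJ((-\tau,\tau))$. Using Lemma~\ref{lem:cones}, integrating over $u$ and passing to the closure, we get
\begin{equation}\label{eq:Q1}
\|(1-Q')1_{\Sigma_n}\xi\|\le n\,e^{2c_0Rn-\ell}\|\xi\|\qquad\text{for }\xi\in\sL(\cO_R).
\end{equation}

\emph{The velocity variable.} Let $\xi$ be a finite real linear combination of generators of $\sF(\cO_R)$, and fix $m\in[1,n]$. Then $\xi(m,u)=\hat f(mu)$ for some $f\in C_c^\infty(\cO_R,\R)$. Splitting $e^{imu^0x^0}$ into cosine and sine gives
\[ \xi(m,u)=\tilde a(\bu)+iu^0\tilde b(\bu),\qquad\text{where }\ \tilde a(\bu)=\int_{\R^3} e^{-i\bu\mathbf y}a(\mathbf y)\,d\mathbf y,\]
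and likewise for $\tilde b$. Here $a$ and $b$ are rescaled Cauchy data of the Klein--Gordon solution determined by $f$. They are real, smooth and supported in $|\mathbf y|\le Rm$. The mixed term in $|\xi(m,u)|^2$ is odd in $\bu$, so that
\[ \|\xi(m,\cdot)\|_{L^2(\HH)}^2=\int\big(|\tilde a|^2/u^0+u^0|\tilde b|^2\big)\,d\bu .\]
As $u^0=(1+|\bu|^2)^{1/2}$, the Sobolev norms $\|a\|_{H^{-1}}$ and $\|b\|_{H^{-1}}$ are at most $\|\xi(m,\cdot)\|_{L^2(\HH)}$.

Choose a smooth $0\le\theta\le1$ with $|\nabla\theta|\le2$, equal to $1$ for $|\mathbf y|\le Rn$ and to $0$ for $|\mathbf y|\ge2Rn$. Let $\rho(z)=e^{-iz}-\sum_{j<\ell}(-iz)^j/j!$. For real $|z|\le Z$ we have $|\rho(z)|\le e^{-\ell}$ and $|\rho'(z)|\le\ell e^{-\ell}$. For $|\bu|\le n$, the Taylor remainder of $\tilde a$ therefore satisfies
\[ \Big|\int a(\mathbf y)\theta(\mathbf y)\rho(\bu\mathbf y)\,d\mathbf y\Big|
\le\|a\|_{H^{-1}}\|\theta\,\rho(\bu\,\cdot)\|_{H^1}\le c_R\,n^{5/2}\ell e^{-\ell}\|a\|_{H^{-1}}.\]
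The same holds for $\tilde b$. We use $u^0\le2n$, integrate over $\Sigma_n$ and pass to the closure. This yields
\begin{equation}\label{eq:Q2}
\|(1-Q'')1_{\Sigma_n}\xi\|\le c_R\,n^5\ell e^{-\ell}\|\xi\|\qquad\text{for }\xi\in\sF(\cO_R).
\end{equation}
Since $\ell=\kappa n^2$, the right hand sides of \eqref{eq:Q1} and \eqref{eq:Q2} are at most $c_Re^{-n}\|\xi\|$.
\end{proof}

\begin{proposition}\label{prop:nuc}
Let $\sH\subseteq\sL(\cO_R)\cap\sF(\cO_R)$ be a closed real subspace. For every $\beta>0$, the map $\cR(\sH)\ni A\mapsto\Gamma(e^{-\beta\omega})A\Omega$ is nuclear, of nuclear norm at most $\exp(c_R\beta^{-9})$.
\end{proposition}

\begin{proof}
It suffices to treat $\sH=\sD$. The time reflection $(C\xi)(m,\bu)=\overline{\xi(m,-\bu)}$ commutes with $\omega$. It preserves $\sL(\cO_R)$ by Lemma~\ref{lem:cones}, and $\sF(\cO_R)$ because $\cO_R$ is symmetric in time. Hence $\sD=\sD_++\sD_-$, where $C=\pm1$ on $\sD_\pm$. The scalar product is real on each of these two spaces. So $\cK_\pm=\sD_\pm+i\sD_\pm$ is closed and $C$-invariant, $\|\xi+i\eta\|^2=\|\xi\|^2+\|\eta\|^2$ for $\xi,\eta\in\sD_\pm$, and
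\[ \sD=(1+C)\cK_++(1-C)\cK_- .\]

The operators $T_\pm=e^{-\beta\omega}\Pi_\pm$ have norm at most $e^{-\beta}$. Let $\beta\le1$. Lemma~\ref{lem:approx} and the bound $\omega>n$ outside $\Sigma_n$ give
\[ \|T_\pm-e^{-\beta\omega}Q_n\Pi_\pm\|\le c_R\,e^{-\beta n}.\]
So all singular values of $T_\pm$ after the first $d_n$ are at most $c_Re^{-\beta n}$, and
\[ \|T_\pm\|_1\le d_2+c_R\sum_{n\ge2}(d_{n+1}-d_n)e^{-\beta n}\le c_R\,\beta^{-8}.\]
For $\beta\ge1$ it follows that $\|T_\pm\|_1\le c_Re^{-\beta}$. In both cases
\[ -\log\det(1-|T_\pm|)\le\frac{\|T_\pm\|_1}{1-e^{-\beta}}\le c_R\,\beta^{-9},\]
and Theorem~\ref{thm:BW} applies.
\end{proof}

\subsection{An explicit example on Minkowski spacetime}\label{sec:ex}

For open $X\subseteq\R^{1+3}$ we define
\begin{equation}\label{eq:net}
\sH(X):=\overline{\operatorname{span}}_\R\{q(u)\hat f: f\in C_c^\infty(X,\R),\ q\text{ an even real polynomial on }\R^{1+3}\}.
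\end{equation}
These vectors belong to $\cK$, because $|u|\le|p|$ for $m\ge1$. We put $\cA(X):=\cR(\sH(X))$ and $\mathbf U:=\Gamma(U)$. For a multi-index with $|\alpha|=2n$ we have
\begin{equation}\label{eq:two}
u^\alpha\hat f=\pm\,m^{-2n}\,\widehat{\partial^\alpha f}.
\end{equation}
Thus, if $\varphi$ is the generalized free field with $\varphi(f)\Omega=\hat f$, the net $\cA$ is generated by the tempered tensor fields
\[ \partial_{\mu_1}\cdots\partial_{\mu_{2n}}\Box^{-n}\varphi,\qquad n=0,1,2,\ldots\]
Relatively local generalized free fields with different mass weights were studied in \cite{DR03}. High derivatives were used to thin out local algebras, for another purpose, in \cite{Lu97}.

The two sides of \eqref{eq:two} correspond to the two kinds of localization.

\begin{lemma}\label{lem:incl}
We have $\sH(X)\subseteq\sF(X)$ for all open $X$, and $\sH(\cO_R)\subseteq\sL(\cO_R)$ for all $R>0$.
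\end{lemma}

\begin{proof}
The first inclusion follows from \eqref{eq:two}. For the second, let $f\in C_c^\infty(\cO_R,\R)$. Then $q(u)\hat f(mu)=\hat k_u(m)$, where $k_u$ is $q(u)$ times the push-forward of $f$ under $x\mapsto u\cdot x$. Since $|u\cdot x|\le u^0(|x^0|+|\bx|)$, we have
\begin{equation}\label{eq:ku}
k_u\in C_c^\infty((-Ru^0,Ru^0),\R).
\end{equation}
By Lemma~\ref{lem:cones}, the function $1_{\{|\bu|\le n\}}\hat k_u(m)$ on $\R_+\times\HH$ belongs to $\sN(\cO_R)$. Apply $E$ and let $n\to\infty$.
\end{proof}

In regions that extend to infinity, the derivatives in \eqref{eq:two} impose no restriction.

\begin{lemma}\label{lem:unb}
Let $X$ be open and connected, and suppose that it contains infinitely many disjoint Euclidean balls of the same radius. Then $\sH(X)=\sF(X)$.
\end{lemma}

\begin{proof}
Let $\psi\in\sH(X)'$ and $n\ge0$, and consider the distribution $v(f)=\Im\langle\psi,m^{-2n}\hat f\rangle$. By \eqref{eq:two}, all derivatives of $v$ of order $2n$ vanish on $X$. As $X$ is connected, $v$ agrees on $X$ with a polynomial.

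Suppose that this polynomial is non-zero. Then some derivative $\partial^\gamma v$ equals a constant $c\ne0$ on $X$. Let $x_j$ be the centers of the balls, so that $|x_j|\to\infty$. Choose a real test function $f$ with $\int f=1$, supported so close to $0$ that all $f(\cdot-x_j)$ are supported in $X$. Then
\[ c=(-1)^{|\gamma|}\,\Im\big\langle\psi,U(x_j)\,m^{-2n}\widehat{\partial^\gamma f}\big\rangle\qquad\text{for all }j.\]
The right hand side tends to $0$ by the Riemann--Lebesgue lemma on $\R^4$, a contradiction.

Hence $v=0$ on $X$, and $m^{-2n}\hat f\in\sH(X)''=\sH(X)$ for all $n$ and all $f\in C_c^\infty(X,\R)$. Since $m^{-2}\in(0,1]$, the real polynomials in $m^{-2}$ are dense in the real $L^2$-space of every finite measure on $[1,\infty)$. So $\chi(m)\hat f\in\sH(X)$ for every real bounded Borel function $\chi$. The opposite inclusion is part of Lemma~\ref{lem:incl}.
\end{proof}

\begin{theorem}\label{thm:net}
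The net $\cA$ satisfies {\rm(HK1)--(HK6)}, {\rm(BW)}, {\rm(TS)}, {\rm(NC)} and {\rm(SP)}. More generally than {\rm(TS)}, if $X$ is as in Lemma~{\rm\ref{lem:unb}} and contains an open subset $S$ of a smooth spacelike Cauchy surface, then $\cA(D(S))\subseteq\cA(X)$.
\end{theorem}

\begin{proof}
Isotony is clear. Covariance holds because the space of even real polynomials is Lorentz invariant. The spectral condition and the uniqueness of the vacuum follow from the definition of $U$. Partitions of unity give additivity, and Lemmas~\ref{lem:F}(a) and \ref{lem:incl} give locality.

Let $\psi$ be orthogonal to $\sH(X)$, where $X\neq\emptyset$. The distribution $f\mapsto\langle\psi,\hat f\rangle$ is the boundary value of a function holomorphic in the forward tube, and it vanishes on $X$. Hence it vanishes identically, and $\psi=0$. This proves (HK5).

By Lemma~\ref{lem:unb}, $\sH(W)=\sF(W)$ for wedges, so that (BW) follows from Lemma~\ref{lem:F}(b). For $X$ and $S$ as in the statement, Lemmas~\ref{lem:incl}, \ref{lem:F}(c) and \ref{lem:unb} give
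\[ \sH(D(S))\subseteq\sF(D(S))\subseteq\sF(X)=\sH(X).\]
For $X=\{x:|x^0|<\varepsilon\}$ and $S=\{x:x^0=0\}$ this shows that $\sH(X)=\cK$, which is (TS).

Finally, every bounded set lies in some $\cO_R$ with $R\ge1$. So Lemma~\ref{lem:incl} and Proposition~\ref{prop:nuc} give (NC), with $n=9$, and (SP) follows from \cite{BDF87}.
\end{proof}

\subsection{Absence of particles}\label{sec:det}

A particle keeps triggering detectors along its world line. Localization in light cones prevents this in our net: smooth wave packets become invisible to distant observables in timelike as well as in spacelike directions. We call a bounded function on $\R^{1+3}$ \emph{rapidly decreasing} if it is $O(|x|^{-k})$ for every $k$.

Let $\mathcal D\subset\cK$ be the complex span of the functions $\chi(m)g(u)$, where $g\in C_c^\infty(\HH)$ and $\chi\in C_c^\infty((1,\infty))$ satisfies
\begin{equation}\label{eq:gev}
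\int e^{ims}\,\overline{\chi(m)}\,m\,dm=O\big(e^{-|s|^{1/2}}\big).
\end{equation}
Compactly supported functions of Gevrey order $3/2$ have this property, so $\mathcal D$ is dense.

\begin{lemma}\label{lem:huy}
Let $\psi\in\mathcal D$ and $r(x)=1+|x|^{1/4}$. Then $x\mapsto\operatorname{dist}\big(\psi,\sH(\cO_{r(x)}+x)'\big)$ is rapidly decreasing.
\end{lemma}

\begin{proof}
We may assume that $\psi=\chi(m)g(u)$ and that $|x|$ is large. Write $r=r(x)$. Choose $\gamma\ge1$ and $0<v<v'<1$ such that $u^0\le\gamma$ and $|\bu|\le vu^0$ on the support of $g$.

Suppose first that $|x^0|\ge v'|\bx|$. Then
\[ |u\cdot x|\ge(1-v/v')|x^0|\ge c_1|x|\]
on the support of $g$, with $c_1>0$ independent of $x$. Let $\xi$ be a finite real linear combination of generators of $\sH(\cO_r)$. By \eqref{eq:ku}, $\xi(m,u)=\hat k_u(m)$, where $k_u$ is real and supported in $|s|<\gamma r$ whenever $g(u)\ne0$. We have
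\[ \langle\psi,U(x)\xi\rangle=\int_\HH\overline{g(u)}\int_\R k_u(s)\Big(\int e^{im(s+u\cdot x)}\,\overline{\chi(m)}\,m\,dm\Big)ds\,du .\]
By \eqref{eq:gev}, Lemma~\ref{lem:gap} and the Cauchy--Schwarz inequality in $u$,
\[ |\langle\psi,U(x)\xi\rangle|\le c\,\exp\big(c_0\gamma r-(c_1|x|-\gamma r)^{1/2}\big)\,\|g\|\,\|\xi\|.\]
Since $r$ grows like $|x|^{1/4}$, the assertion follows in this case from \eqref{eq:dist}.

Now suppose that $|x^0|\le v'|\bx|$. There is $c_2>0$, independent of $x$, such that the ball of radius $2c_2|x|$ about $0$ is spacelike separated from $\cO_r+x$. As a function of $p$, $\psi$ belongs to $C_c^\infty(V_+)$, so that $\psi=\hat f$ for a real Schwartz function $f$. Let $f_x$ be $f$ times a smooth cutoff with values in $[0,1]$, supported in that ball and equal to $1$ on the ball of half the radius. By locality, $\hat f_x\in\sH(\cO_r+x)'$. Moreover, $\|\psi-\hat f_x\|\le(2\pi)^2\|f-f_x\|_{L^2}$ is rapidly decreasing.
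\end{proof}

\begin{theorem}\label{thm:nopart}
The net $\cA$ of Theorem~{\rm\ref{thm:net}} has the following properties.
\begin{itemize}
\item[\rm(a)] On $\Omega^\perp$, the energy-momentum spectrum lies in $\{p\in V_+:p\cdot p\ge1\}$ and is absolutely continuous with respect to $d^4p$. In particular there is a mass gap, and the mass operator has no eigenvector in $\Omega^\perp$.
\item[\rm(b)] $\lim_{|t|\to\infty}I_t(B,\Psi)=0$ for every localizing $B$ and every $\Psi\in\cH$ of bounded energy.
\end{itemize}
Hence {\rm(HK1)--(HK6)}, {\rm(BW)}, {\rm(TS)}, {\rm(NC)}, {\rm(SP)} and a mass gap do not imply {\rm(PC)}.
\end{theorem}

\begin{proof}
(a) This holds on $\cK$ by definition. It passes to the tensor powers of $\cK$, because convolutions of absolutely continuous measures are absolutely continuous and $\{p\in V_+:p\cdot p\ge1\}$ is closed under addition.

(b) Let $\psi\in\mathcal D$, let $r=r(x)$, and let $B_r\in\cA(\cO_r)$ approximate $B$ as in the definition of almost locality. Write $\psi=\psi'+\eta$, where $\psi'$ is the point of $\sH(\cO_r+x)'$ closest to $\psi$. The unitary $w(\psi')$ commutes with $B_r(x)$, and $w(\psi)$ equals $w(\psi')w(\eta)$ up to a phase. Using $B\Omega=0$, we obtain
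\[ \|B(x)w(\psi)\Omega\|\le\|B-B_r\|+\|B_r(x)w(\eta)\Omega\|\le2\|B-B_r\|+\|B_r\|\,\|\eta\|.\]
By Lemma~\ref{lem:huy}, $x\mapsto\|B(x)\Phi\|$ is therefore rapidly decreasing for every $\Phi$ in the span of $w(\mathcal D)\Omega$. This span is dense in $\cH$.

Let $\Psi$ have energy at most $\lambda$. Choose a Schwartz function $k$ on $\R$ such that $0\le\hat k\le1$, with $\hat k=1$ on $[0,\lambda]$ and $\hat k=0$ on $[\lambda+1,\infty)$. For $\Phi$ as above, the vector $\Phi_1=\hat k(P^0)\Phi$ satisfies
\[ \|B(x)\Phi_1\|\le\int|k(s)|\,\|B(x-se_0)\Phi\|\,ds .\]
The right hand side is rapidly decreasing in $x$, so $I_t(B,\Phi_1)\to0$ as $|t|\to\infty$. The vector $\Psi-\Phi_1=\hat k(P^0)(\Psi-\Phi)$ has energy at most $\lambda+1$. Since $I_t(B,\cdot)^{1/2}$ is a seminorm, Lemma~\ref{lem:Bu} gives
\[ \limsup_{|t|\to\infty}I_t(B,\Psi)\le c\,\|\Psi-\Phi\|^2,\]
with $c$ independent of $\Phi$. Letting $\Phi\to\Psi$ completes the proof.
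\end{proof}

\section{Local primitive causality}\label{sec:4}

Theorem~\ref{thm:net} gives causal propagation from connected regions that extend to infinity, even if only through a thin tube. The corresponding property for bounded regions is:
\begin{itemize}
\item[(LPC)] {\bf Local primitive causality:} $\cA(\cO_R)\subseteq\cA(\{x:|x^0|<\varepsilon,\ |\bx|<R+\varepsilon\})$ for all $R,\varepsilon>0$.
\end{itemize}

\begin{remark}
Without additivity, (LPC) does not help. Assign to each $X$ the algebra of the interior of its causal completion. For the net of Section~\ref{sec:3}, the new net satisfies (HK1)--(HK5), (BW), (TS), (NC), (SP) and (LPC). Its double cone algebras are unchanged, so (PC) still fails.
\end{remark}

Together with additivity, (LPC) does exclude all examples of our type. In this section, $U$ is an \emph{arbitrary} positive energy representation of $\Poi$ on a Hilbert space $\cK$, with mass operator $M$. We consider any net of closed real subspaces $\sH(X)\subseteq\cK$ such that $\cA(X)=\cR(\sH(X))$ and $\mathbf U=\Gamma(U)$ satisfy (HK1)--(HK6). By additivity,
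\begin{equation}\label{eq:inner}
\sH(\cO_R)=\overline{\textstyle\bigcup_{r<R}\sH(\cO_r)}.
\end{equation}
The first step is the classical argument with a five-dimensional wave equation that underlies the double cone theorem (cf.\ \cite{Bo61}).

\begin{lemma}\label{lem:wave}
Let $0<\varepsilon<R$, and let $\mathbf a\in\R^3$ and $z\in\R$ satisfy $|\mathbf a|^2+z^2<(R-\varepsilon)^2$. Then
\[ \cos(zM)\,\sH(\cO_\varepsilon+(0,\mathbf a))\subseteq\sH(\cO_R).\]
\end{lemma}

\begin{proof}
Let $\psi\in\sH(\cO_R)'$, and let $\xi\in\sH(\cO_\varepsilon)$ be smooth for the translations. Such vectors are dense in $\sH(\cO_\varepsilon)$, by \eqref{eq:inner} and mollification. The function
\[ F(x,z)=\Im\langle\psi,U(x)\cos(zM)\xi\rangle\]
is a smooth solution of the wave equation on $\R^{1+4}$, with spatial variable $y=(\bx,z)$. It is even in $z$ and vanishes on $\cO_{R-\varepsilon}\times\{0\}$. By Holmgren's theorem, it vanishes near this set.

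Let $T<R-\varepsilon$. For large $\lambda$, $F$ vanishes on $X_1=\{|x^0|+\lambda|y|<T\}$. This is an open convex subset of the open convex set $X_2=\{|x^0|+|y|<T\}$, and every characteristic hyperplane meeting $X_2$ meets $X_1$. Under these conditions, a solution vanishing on $X_1$ vanishes on $X_2$ \cite[Thm.~8.6.8]{Ho90}. Hence $F((0,\mathbf a),z)=0$. As $\psi\in\sH(\cO_R)'$ was arbitrary, the assertion follows.
\end{proof}

The lemma enlarges the radius only to second order in $z$. Under (LPC) it can be iterated, and the enlargement disappears.

\begin{theorem}\label{thm:lpc}
Let $\cA=\cR(\sH)$ be a second quantization net satisfying {\rm(HK1)--(HK6)} and {\rm(LPC)}.
\begin{itemize}
\item[\rm(a)] Each $\sH(\cO_R)$ is invariant under all real bounded Borel functions of $M$.
\item[\rm(b)] If $\cA$ also satisfies {\rm(SP)}, then $\cK$ is spanned by eigenvectors of $M$. Thus $\cH$ is the Fock space over particles of sharp mass.
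\end{itemize}
\end{theorem}

\begin{proof}
(a) By (LPC) and additivity, $\sH(\cO_r)$ lies in the closed real span of the spaces $\sH(\cO_\varepsilon+(0,\mathbf a))$ with $|\mathbf a|<r+\varepsilon$. Taking $\varepsilon$ small in Lemma~\ref{lem:wave}, we see that $\cos(zM)$ maps $\sH(\cO_r)$ into $\sH(\cO_R)$ whenever $R^2>r^2+z^2$.

Apply this repeatedly with $z/n$ in place of $z$. For $0\le j\le n$ we get
\[ \cos(zM/n)^j\,\sH(\cO_r)\subseteq\sH(\cO_R)\qquad\text{if }R^2>r^2+z^2/n.\]
Now $\cos(zM)$ is a real polynomial of degree $n$ in $\cos(zM/n)$, and $n$ is arbitrary. So $\cos(zM)\sH(\cO_r)\subseteq\sH(\cO_R)$ for all $z$ and all $r<R$. By \eqref{eq:inner}, $\cos(zM)$ preserves $\sH(\cO_R)$.

The real span of the functions $m\mapsto\cos(zm)$ is a unital algebra that generates the Borel $\sigma$-algebra of $[0,\infty)$. The real bounded Borel functions $\chi$ for which $\chi(M)$ preserves $\sH(\cO_R)$ form a vector space closed under bounded pointwise limits. The monotone class theorem now gives (a).

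(b) By (HK4), (HK5) and (SP), the triple $(\cA(\cO_1),\cA(\cO_2),\Omega)$ is a standard split inclusion. The unitaries that fix $\Omega$ and normalize both algebras therefore form a compact group in the strong operator topology \cite[Sect.~3]{DL84}. By (a), this group contains $\Gamma(\chi(M))$ for every Borel function $\chi$ with values in $\{\pm1\}$.

Suppose that a unit vector $\xi\in\cK$ has a non-atomic spectral measure for $M$. Composing the Rademacher functions with the distribution function of this measure, we obtain $\{\pm1\}$-valued functions $\chi_j$ for which the vectors $\chi_j(M)\xi$ are orthonormal. This contradicts compactness.
\end{proof}

For a single scalar generalized free field with a mass gap, (b) follows from \cite{Ga75,DL84}. Theorem~\ref{thm:lpc} needs no gap, no generating fields and no restriction on spins or multiplicities. It also shows that the net of Section~\ref{sec:3} violates (LPC). So Garber's equivalence of (TS) and (LPC) for one generalized free field \cite{Ga75} does not extend to infinite families.

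\section{Outlook: Duality, volume dependence and other sectors}\label{sec:5}

{\bf Duality and interaction.} The net \eqref{eq:net} satisfies wedge duality, but not Haag duality for double cones. Otherwise Lemmas~\ref{lem:F}(a) and \ref{lem:incl} would give $\sH(\cO_R)=\sF(\cO_R)$ for all $R$, and the proof of Theorem~\ref{thm:lpc}(b) would produce eigenvectors of the mass. For interacting nets, we do not decide whether additivity, (LPC) and (SP) imply (PC). The proof of Theorem~\ref{thm:lpc} uses additivity of the one-particle subspaces, which is not available there.

\medskip\noindent
{\bf Volume dependence.} Our condition (NC) is the one used in \cite{BDF87}, where the constant may depend on the region in any way. The original formulation \cite{BW86} also asks that it grow at most like the volume $R^3$. We do not claim this for our net, and we do not expect it, because the mass acts like an additional dimension in Lemma~\ref{lem:approx}.

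\medskip\noindent
{\bf Other sectors.} Theorem~\ref{thm:nopart}(b) concerns the vacuum representation. This is where the method of \cite{AH67,BPS91,Bu94} looks for the particles of a theory, including the charged ones. We have not classified the other positive energy representations of $\cA$.

\end{document}
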